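\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
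\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Rigidity and bending of automorphic vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which irreducible automorphic vector bundles are rigid, with fixed determinant, on every compact irreducible quotient of a bounded symmetric domain. Such a bundle is infinitesimally rigid unless the domain is a complex ball and the highest weight is regular. In the remaining case, on the arithmetic ball quotients defined by Hermitian forms, the dimension of its moduli space tends to infinity with the level. In particular, the tangent bundle of a compact complex hyperbolic surface can move in families of arbitrarily large dimension, although the expected dimension is zero. This is the case left open by Cheung, Wong and Yau. Rigidity is deduced from the Dirac inequality, and the deformations come from a holomorphic form of bending along totally geodesic divisors.
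\end{abstract}

\maketitle

\section{Main results}

Compact quotients $X=\Gamma\backslash\D$ of bounded symmetric domains are among the most rigid objects of complex geometry. Calabi and Vesentini \cite{CV} proved that the complex structure of $X$ cannot be deformed when $\D$ has no one-dimensional factor. Matsushima and Shimura \cite{MS} studied irreducible quotients of polydiscs, and Matsushima and Murakami \cite{MM} extended the underlying vanishing theorems to many automorphic vector bundles.

Less is known about the rigidity of the automorphic bundles themselves, even for the tangent bundle of a surface. Cheung, Wong and Yau \cite{CWY} showed that the tangent bundle of a surface of general type has nontrivial deformations with fixed determinant, unless the surface is a quotient of the ball; see also \cite{CW}. Their argument does not decide whether the tangent bundle of a ball quotient must be rigid. We show that it need not be, and we answer the same question for every irreducible automorphic bundle on every domain.

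Let $G$ be a connected semisimple Lie group with finite center and no compact factor. Let $K$ be a maximal compact subgroup, and assume that $\D=G/K$ is Hermitian. Throughout, $\Gamma\subset G$ is a torsion-free cocompact irreducible lattice and $X=\Gamma\backslash\D$. A representation $V$ of $K$ defines the \emph{automorphic vector bundle}
\[
\V=\Gamma\backslash(G\times_KV),
\]
which is a holomorphic vector bundle on $X$. We write $\Def_0(\V)$ for the Kuranishi space of deformations of $\V$ with $X$ and $\det\V$ fixed. Its tangent space is $H^1(X,\End_0\V)$, where $\End_0$ denotes trace-free endomorphisms. By $\dim\Def_0(\V)$ we mean the dimension of this analytic germ, so it counts actual deformations.

Suppose that $\D$ is the ball $\B^n$ with $n\ge2$ and that $V$ is irreducible. The restriction of $V$ to $\mathfrak{su}(n)\subset\operatorname{Lie}K$ has a highest weight $\lambda_1\ge\dots\ge\lambda_n$, defined up to a common shift. We call $V$ \emph{regular} if $\lambda_1>\dots>\lambda_n$. Our main theorem is the following.

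\begin{thm}\label{thm:main}
Let $V$ be an irreducible representation of $K$.
\begin{enumerate}
\item (Rigidity) Unless $\D=\B^n$ with $n\ge2$ and $V$ is regular, we have $H^1(X,\End_0\V)=0$ for every $\Gamma$.
\item (Flexibility) If $G=\SU(n,1)$ with $n\ge2$ and $V$ is regular, then for every $k$ there is a lattice $\Gamma$ with $\dim\Def_0(\V)\ge k$.
\end{enumerate}
\end{thm}

The lattices in (2) are the most familiar ones. Let $E\subset\C$ be a CM field with maximal real subfield $F$. Let $h$ be a Hermitian form on $E^{n+1}$ with coefficients in $\OO_E$, of signature $(n,1)$ at the given embedding. A vector $v$ with $h(v,v)>0$ defines a totally geodesic hypersurface $\B_v\subset\B^n$, consisting of the negative lines orthogonal to $v$. Let $\Gamma_v$ be the stabilizer of the vector $v$. We consider lattices in $\SU(h,\C)\cong\SU(n,1)$ such that
\begin{equation}\label{star}\tag{$*$}
\Gamma\subset\SU(h,\OO_E),\text{ and }\Gamma_v\backslash\B_v\text{ is compact for some }v\in\OO_E^{n+1}\text{ with }h(v,v)>0.
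\end{equation}
We say that $\Gamma$ is \emph{of simplest type} if $F\ne\mathbb{Q}$, the form $h$ is definite at the other places of $F$, and $\Gamma$ has finite index in $\SU(h,\OO_E)$. Then $v^\perp$ is anisotropic, so \eqref{star} holds for every positive $v\in\OO_E^{n+1}$ by Godement's criterion. An example is given by $|x_1|^2+\dots+|x_n|^2-\sqrt2\,|x_0|^2$ over $\mathbb{Q}(\zeta_8)$. For a nonzero ideal $\fn\subset\OO_E$, put $\Gamma(\fn)=\{\gamma\in\Gamma\mid\gamma\equiv1\bmod\fn\}$ and $X(\fn)=\Gamma(\fn)\backslash\B^n$.

\begin{thm}\label{thm:tower}
Let $n\ge2$, let $V$ be regular, and let $\Gamma$ satisfy \eqref{star}. Denote by $\V(\fn)$ the automorphic bundle on $X(\fn)$ defined by $V$.
\begin{enumerate}
\item (Finiteness) For each $k$, only finitely many ideals $\fn$ satisfy $\dim\Def_0(\V(\fn))<k$.
\item (Growth) Suppose that $\Gamma$ is of simplest type. There is $\varepsilon>0$, depending only on $\Gamma$, such that
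\[
\dim\Def_0(\V(\fq\OO_E))\ge\varepsilon\,(\#\OO_F/\fq)^2
\]
for all but finitely many primes $\fq$ of $F$ that are inert in $E$.
\end{enumerate}
\end{thm}

The tangent bundle of the ball has highest weight $(1,0,\dots,0)$, which is regular exactly when $n=2$.

\begin{cor}\label{cor:tangent}
Let $\Gamma\subset\SU(2,1)$ satisfy \eqref{star} and let $k\ge1$. For all but finitely many $\fn$, the tangent bundle of $X(\fn)$ belongs to a $k$-dimensional holomorphic family of pairwise non-isomorphic stable bundles with the same determinant. For these $\fn$, the locally homogeneous threefold $\PP(T_{X(\fn)})$ has a $k$-dimensional deformation with injective Kodaira--Spencer map.
\end{cor}

We now compare these statements with earlier work. The proof in \cite{CWY} rests on the Riemann--Roch formula
\[
\chi(S,\End_0T_S)=\tfrac54(c_1^2-3c_2)
\]
for a surface $S$. When this number is negative, the Kuranishi space is defined by fewer equations than unknowns. Huh and Jeong \cite{HJ} have recently used such a count for logarithmic tangent bundles. On a ball quotient the number is zero, and Serre duality gives
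\[
h^1(\End_0T_X)=h^2(\End_0T_X)=h^0(\Sym^2T_X^*).
\]
The link between obstructions and symmetric differentials is noted in \cite{CWY}. First-order deformations therefore exist whenever $X$ has a nonzero holomorphic one-form, as in Kazhdan's examples \cite{Kaz}. However, there are then as many equations as unknowns, and the Kuranishi space could be a non-reduced point. The analogous questions for varieties with trivial canonical class are studied in \cite{Huy,Wan,Bot}.

As far as we know, the rigidity question for tangent bundles of locally symmetric varieties goes back to Siu, and we claim no novelty for Theorem \ref{thm:main} (1) when $\V=T_X$. For a general $V$, the summands of $\End_0\V$ with regular infinitesimal character can be studied through the classification of Vogan and Zuckerman \cite{VZ}. The singular summands lie outside that theory, and they turn out to be decisive. All our deformations are tangent to the summand
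\[
\W=\Sym^nT_X\otimes K_X,
\]
whose infinitesimal character is that of a limit of discrete series. Its Euler characteristic vanishes by Hirzebruch proportionality, so the usual dimension formula does not detect its cohomology.

Our construction is modeled on the bending of real hyperbolic manifolds, due to Thurston and to Johnson and Millson \cite{JM}. A complex hypersurface does not separate its neighborhood, so we reglue the bundle by an automorphism with a pole. Cohomology classes attached to geodesic cycles in ball quotients have been studied by Tong and Wang \cite{TW}, among others. The classes used here have the additional property that they integrate to explicit families.

We do not decide whether regular bundles must deform on some finite cover of a ball quotient that has no totally geodesic divisor, such as one defined by a division algebra.

\section{Strategy of the proof}

\subsection{Bending}
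Let $G=\SU(n,1)$ with $n\ge2$. Let $v$ be a positive vector such that $\Gamma_v\backslash\B_v$ is compact and
\[
\gamma\in\Gamma,\quad\gamma\B_v\cap\B_v\neq\emptyset\quad\Longrightarrow\quad\gamma v=v.
\]
Then $Y=\Gamma_v\backslash\B_v$ is a smooth divisor in $X$. We call it an \emph{untwisted geodesic divisor}. To deform $\V$ along such divisors, we have to solve three problems.

\begin{prob}\label{prob}\leavevmode
\begin{enumerate}
\item[(A)] (Local problem) Find a nilpotent meromorphic endomorphism of $\V$ near $Y$ with a pole along $Y$.
\item[(B)] (Global problem) Show that its polar part is not the polar part of a global endomorphism.
\item[(C)] (Arithmetic problem) Find covers with many disjoint untwisted geodesic divisors.
\end{enumerate}
\end{prob}

Regularity of $V$ enters only in (A). We solve (B) when the divisors are small compared with $X$, by means of a stability estimate that is uniform in $\Gamma$. Together these give the following criterion.

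\begin{thm}\label{thm:bending}
Let $V$ be regular, and let $Y_1,\dots,Y_k\subset X$ be disjoint untwisted geodesic divisors with
\begin{equation}\label{eq:small}
n(n+1)\sum_{i=1}^kY_i\cdot K_X^{n-1}\le K_X^n.
\end{equation}
Then there is a holomorphic family $(\V_t)_{t\in\C^k}$ of vector bundles with constant determinant and $\V_0=\V$, whose Kodaira--Spencer map $\C^k\to H^1(X,\End_0\V)$ is injective. In particular, $\dim\Def_0(\V)\ge k$. For $t$ near $0$, the bundles $\V_t$ are stable and pairwise non-isomorphic.
\end{thm}

\subsection{Outline of the proof: rigidity}
A harmonic $(0,1)$-form with values in an irreducible automorphic bundle is an eigenfunction of the Casimir operator with a prescribed eigenvalue. Each of its components can also be read as a $(0,2)$-form with values in another bundle. For a suitable choice of the second bundle, the Laplacian would have a negative eigenvalue. Such a choice always exists on an irreducible domain of rank at least two. On the ball, it exists for all summands of $\End_0\V$ when $V$ is not regular. Reducible domains need only the irreducibility of $\Gamma$.

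\subsection{Organization of the paper}
Section \ref{sec:dirac} recalls the formula for the Laplacian and the Dirac inequality. Section \ref{sec:vanishing} proves the vanishing theorems. Problems \ref{prob} (B), (A) and (C) are solved in Sections \ref{sec:stability}, \ref{sec:construction} and \ref{sec:covers}, respectively. The main results are deduced in Section \ref{sec:completion}.

\section*{Notation and conventions}

We write $\mathfrak g=\mathfrak k\oplus\fp^+\oplus\fp^-$ for the complexified Lie algebra of $G$, where $\fp^+$ is the holomorphic tangent space. Fix a maximal torus of $K$ and a system $\Delta_c^+$ of positive roots of $\mathfrak k$. Let $\Delta_{nc}$ be the set of roots of $\fp^+$, so that $\Delta_c^+\cup\Delta_{nc}$ is a positive system for $\mathfrak g$. The half sums of $\Delta_c^+$ and $\Delta_{nc}$ are $\rho_c$ and $\rho_{nc}$, and $\rho=\rho_c+\rho_{nc}$. We scale the Killing form on each simple factor so that long roots satisfy $(\alpha,\alpha)=2$. This form defines the K\"ahler metric on $X$ and the Casimir element $\Omega$.

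``Dominant'' always refers to $\Delta_c^+$. The irreducible representation of $K$ with highest weight $\mu$ is $V_\mu$, its bundle is $\V_\mu$, and
\[
c(\mu)=(\mu,\mu+2\rho).
\]
Let $W_K$ be the Weyl group of $K$ and $Q_c$ the lattice spanned by $\Delta_c^+$. Every $W_K$-invariant weight, for example $\rho_{nc}$, is orthogonal to $Q_c$. If $V$ is irreducible, Schur's lemma shows that
\begin{equation}\label{eq:end}
\text{every constituent }V_\mu\text{ of }\End_0V\text{ satisfies }0\ne\mu\in Q_c.
\end{equation}
Irreducibility of $\Gamma$ means that $\Gamma G_j$ is dense in $G$ for each simple factor $G_j$.

\section{Automorphic bundles and the Dirac inequality}\label{sec:dirac}

\subsection{The Laplacian}
A $(0,q)$-form with values in $\V_\mu$ is a $K$-equivariant function $\Gamma\backslash G\to V_\mu\otimes\bigwedge^q\fp^+$. The Casimir element acts on such functions by differentiation, and it commutes with $K$-linear maps of the target. Let $\square=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$.

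\begin{thm}[Okamoto--Ozeki \cite{OO}]\label{thm:OO}
On $(0,q)$-forms with values in $\V_\mu$, for every $q$, we have $2\square=c(\mu)-\Omega$.
\end{thm}

The next lemma is Parthasarathy's Dirac inequality \cite{Par}, in the form that we need.

\begin{lem}\label{lem:dirac}
Let $s\ne0$ be a smooth section of $\V_\tau$ with $\Omega s=\xi s$. Then $\xi\le c(\sigma)$ for every constituent $V_\sigma$ of $V_\tau\otimes\bigwedge^q\fp^-$ and every $q$.
\end{lem}

\begin{proof}
Since $\fp^+$ is dual to $\fp^-$, there is a $K$-embedding $V_\tau\to V_\sigma\otimes\bigwedge^q\fp^+$. It turns $s$ into a nonzero $(0,q)$-form with values in $\V_\sigma$. The nonnegative operator $2\square$ acts on this form by $c(\sigma)-\xi$.
\end{proof}

\begin{cor}\label{cor:dirac}
If $H^1(X,\V_\mu)\ne0$, then $V_\mu\otimes\fp^+$ has a constituent $V_\tau$ such that $c(\sigma)\ge c(\mu)$ for every constituent $V_\sigma$ of $V_\tau\otimes\bigwedge^\bullet\fp^-$.
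\end{cor}

\begin{proof}
Apply Lemma \ref{lem:dirac} to a nonzero component of a harmonic form. Its Casimir eigenvalue is $c(\mu)$.
\end{proof}

\begin{rem}\label{rem:factors}
If $G$ has several simple factors $G_j$, then $\bar\partial$, $\square$, $\Omega$ and $c$ are sums of terms $\bar\partial_j$, $\square_j$, $\Omega_j$ and $c_j$. Theorem \ref{thm:OO} is a local identity, so it holds for each factor. Hence Lemma \ref{lem:dirac} also holds with $\Omega_j$, $c_j$ and $\fp_j^-$ in place of $\Omega$, $c$ and $\fp^-$.
\end{rem}

\subsection{Weights for the ball}
Let $\D=\B^n$. The positive compact roots are $e_i-e_j$ for $1\le i<j\le n$. The roots of $\fp^+$ are $\beta_i=e_i-e_0$, and $(\rho,\beta_i)=n+1-i$. An element of $Q_c$ has the form $\mu=\sum_{i=1}^n\mu_ie_i$, with integers $\mu_i$ of sum zero. For such $\mu$,
\begin{equation}\label{eq:drop}
c(\mu-\beta_a)=c(\mu)-2(\mu_a+n-a).
\end{equation}
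By Pieri's rule, the highest weights of $V_\tau\otimes\bigwedge^q\fp^\pm$ are exactly the dominant weights $\tau\pm(\beta_{i_1}+\dots+\beta_{i_q})$ with distinct indices. Put
\[
W=\Sym^n\fp^+\otimes(\det\fp^+)^{-1}.
\]
This representation has highest weight $(n-1,-1,\dots,-1)\in Q_c$, and its bundle is $\W=\Sym^nT_X\otimes K_X$.

\begin{lem}\label{lem:pieri}
Let $V$ be irreducible and $n\ge2$.
\begin{enumerate}
\item If $V$ is not regular, every constituent $V_\mu$ of $\End V$ has $\mu_2\ge0$.
\item If $V$ is regular, then $W$ is a constituent of $\End_0V$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $\End V$ depends only on the restriction of $V$ to $\mathfrak{sl}_n$. We may therefore regard $V$ as the representation of $\GL_n$ with highest weight $\lambda$.

(1) Put $m=-\mu_n$ and $\mu'=\mu+(m,\dots,m)$. Then $V\otimes\det^m$ occurs in $V\otimes V_{\mu'}$. The Young diagram of $\mu'$ has $\mu_2+m$ columns of height at least two. Thus $V_{\mu'}$ occurs in a tensor product of $\mu_2+m$ exterior powers and one symmetric power of $\C^n$. By Pieri's rule, tensoring with an exterior power raises each coordinate of a highest weight by at most one. Tensoring with a symmetric power turns a highest weight $\eta$ into highest weights $\eta'$ with $\eta'_{i+1}\le\eta_i$. Hence
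\[
\lambda_{i+1}+m\le\lambda_i+\mu_2+m\qquad(1\le i<n).
\]
Now choose $i$ with $\lambda_i=\lambda_{i+1}$.

(2) We have $\lambda_{i+1}+1\le\lambda_i$ for all $i$, so Pieri's rule shows that $V\otimes\det$ occurs in $V\otimes\Sym^n\C^n$. Thus $W\cong\Sym^n\C^n\otimes\det^{-1}$ occurs in $\End V$. It is nontrivial, so it lies in $\End_0V$.
\end{proof}

\section{Vanishing theorems}\label{sec:vanishing}

In this section, $\mu$ is a nonzero dominant element of $Q_c$. Note that $c(\mu)=(\mu,\mu+2\rho_c)>0$.

\subsection{Irreducible domains of higher rank}
For a weight $\nu$, let $\{\nu\}$ be its dominant $W_K$-conjugate, and put
\begin{equation}\label{eq:C}
C(\nu)=c(\{\nu\})=(\nu,\nu)+2(\nu,\rho_{nc})+\sum_{\alpha\in\Delta_c^+}|(\nu,\alpha)|.
\end{equation}
If $\sigma$ is a dominant weight of $V_\eta$, then $c(\eta)-c(\sigma)=(\eta-\sigma,\eta+\sigma+2\rho_c)$. Therefore
\begin{equation}\label{eq:mono}
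C(\nu)\le c(\eta)\ \text{ for every weight $\nu$ of $V_\eta$, with equality only if }\{\nu\}=\eta.
\end{equation}

\begin{thm}[Parthasarathy--Ranga Rao--Varadarajan {\cite[\S2.2]{PRV}}]\label{thm:PRV}
Let $U$ be an irreducible representation of $K$ with lowest weight $-\eta$. Then $V_{\{\tau-\eta\}}$ is a constituent of $V_\tau\otimes U$, and $\tau-\eta$ is a weight of every constituent of $V_\tau\otimes U$.
\end{thm}

Assume in this subsection that $\D$ is irreducible of rank at least two. Then $\fp^+$ is irreducible, and its highest weight is the highest root $\theta$ of $\mathfrak g$, which is long. We have
\[
\Delta_{nc}=\{\theta\}\sqcup\Delta_1\sqcup\Delta_0,\qquad\Delta_j=\{\gamma\in\Delta_{nc}\mid(\gamma,\theta)=j\}.
\]
Harish-Chandra's system of strongly orthogonal roots in $\Delta_{nc}$ can be chosen to contain $\theta$. It has $\operatorname{rank}\D$ elements, all of the same length \cite{Moo}. Hence $\Delta_0$ contains a long root. This is our only use of the assumption on the rank.

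\begin{lem}\label{lem:sum}
If $\delta\in\Delta_0$ is long, then $\theta+\delta=\gamma+\gamma'$ for some $\gamma,\gamma'\in\Delta_1$.
\end{lem}

\begin{proof}
The span of the roots not orthogonal to $\theta$ is stable under all root reflections. It is therefore the whole space. Hence some root $\gamma$ is orthogonal to neither $\theta$ nor $\delta$. Since $\theta$ and $\delta$ are long and orthogonal, both inner products are $\pm1$. After applying the reflections $s_\theta$ and $s_\delta$ if necessary, we may assume that both are $1$. Then
\[
\gamma'=-s_\theta s_\delta\gamma=\theta+\delta-\gamma
\]
is a root with $(\gamma',\theta)=1$. Grade $\mathfrak g$ so that $\fp^\pm$ has degree $\pm1$ and $\mathfrak k$ has degree $0$. The degrees of $\gamma$ and $\gamma'$ add up to $2$, so both roots lie in $\Delta_{nc}$.
\end{proof}

\begin{lem}\label{lem:gamma}
Let $\tau$ be dominant, and suppose that $\nu=\tau-\theta$ lies in $Q_c$. Then there is a simple root $\alpha$ of $\Delta_c^+$ such that $\gamma=\theta-\alpha$ is a root and $(\nu,\gamma)\ge0$.
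\end{lem}

\begin{proof}
Let $\zeta$ be the sum of the long roots in $\Delta_{nc}$. It is $W_K$-invariant, so $(\nu,\zeta)=0$ and $(\tau,\zeta)=(\theta,\zeta)>0$. Since $\tau$ is dominant, $(\tau,\theta)\ge(\tau,\beta)$ for all $\beta\in\Delta_{nc}$. Thus the integer $(\tau,\theta)$ is positive, and $m=(\nu,\theta)$ satisfies $m\ge-1$.

Suppose that $(\nu,\gamma)<0$ for all $\gamma\in\Delta_1$. For a long root $\delta\in\Delta_0$, Lemma \ref{lem:sum} gives $(\nu,\delta)<-m$. As $(\nu,\delta)$ is an integer, we get $(\nu,\delta)\le-m-1\le0$. At least one such $\delta$ exists, so
\[
0=(\nu,\zeta)\le m+(-m-1)=-1,
\]
a contradiction. Hence $(\nu,\gamma_1)\ge0$ for some $\gamma_1\in\Delta_1$.

Because $\fp^+$ is irreducible, there is a root $\gamma=\theta-\alpha$, with $\alpha$ simple in $\Delta_c^+$, such that $\gamma-\gamma_1$ is a possibly empty sum of positive compact roots. Since $(\alpha,\theta)\le1$, we have $\gamma\in\Delta_1$. Therefore
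\[
(\nu,\gamma)=(\tau,\gamma)-1\ge(\tau,\gamma_1)-1=(\nu,\gamma_1)\ge0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:higher}
If $\D$ is irreducible of rank at least two, then $H^1(X,\V_\mu)=0$.
\end{prop}

\begin{proof}
Suppose otherwise, and take $\tau$ as in Corollary \ref{cor:dirac}. Then $\tau-\mu\in\Delta_{nc}$, so $\nu=\tau-\theta$ lies in $Q_c$. The module $V_\mu$ occurs in $V_\tau\otimes\fp^-$, and $\fp^-$ has lowest weight $-\theta$. By Theorem \ref{thm:PRV}, $V_{\{\nu\}}$ also occurs there, and $\nu$ is a weight of $V_\mu$. The choice of $\tau$ and \eqref{eq:mono} give $C(\nu)=c(\mu)$. In particular, $\nu\ne0$.

Take $\gamma=\theta-\alpha$ as in Lemma \ref{lem:gamma}. The wedge product of the root vectors of $\theta$ and $\gamma$ is a highest weight vector in $\bigwedge^2\fp^+$. So $\bigwedge^2\fp^-$ has a constituent with lowest weight $-\theta-\gamma$. By Theorem \ref{thm:PRV}, $V_{\{\nu-\gamma\}}$ occurs in $V_\tau\otimes\bigwedge^2\fp^-$, and hence $C(\nu-\gamma)\ge C(\nu)$. On the other hand, \eqref{eq:C} gives
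\[
C(\nu-\gamma)-C(\nu)=-2(\nu,\gamma)+C(-\gamma)-\sum_{\beta\in\Delta_c^+}\bigl(|(\nu,\beta)|+|(\gamma,\beta)|-|(\nu-\gamma,\beta)|\bigr).
\]
The first and third terms on the right are nonpositive. The highest weight of $\fp^-$ is $-\alpha_0$, where $\alpha_0$ is the noncompact simple root, and $c(-\alpha_0)=0$. So the second term is nonpositive by \eqref{eq:mono}. All three terms must vanish. This means that
\begin{enumerate}
\item[(i)] $(\nu,\gamma)=0$;
\item[(ii)] $\gamma$ is $W_K$-conjugate to $\alpha_0$, and hence is an extremal weight of $\fp^+$;
\item[(iii)] for each compact root $\beta$, the numbers $(\nu,\beta)$ and $(-\gamma,\beta)$ do not have opposite signs.
\end{enumerate}
By (iii), a closed Weyl chamber of $K$ containing $\nu-\gamma$ contains both $\nu$ and $-\gamma$. Thus $(\nu,w\gamma)\ge(\nu,\gamma)=0$ for all $w\in W_K$. The sum of these numbers is zero, because $\sum_ww\gamma$ is $W_K$-invariant. So $\nu$ is orthogonal to $W_K\gamma$. By (ii), the convex hull of $W_K\gamma$ contains $\Delta_{nc}$, which spans the space of weights. Hence $\nu=0$, a contradiction.
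\end{proof}

\subsection{Reducible domains}
The following argument is of the kind used in \cite{MS}.

\begin{prop}\label{prop:product}
If $\D$ is reducible, then $H^1(X,\V_\mu)=0$.
\end{prop}

\begin{proof}
Suppose otherwise. The $\Omega_j$ are commuting symmetric operators on the finite-dimensional space of harmonic forms. Take a joint eigenform and a nonzero component $s$ of it. After renumbering the factors, $s$ is a section of $\V_\tau$, where $V_\tau$ is a constituent of $V_\mu\otimes\fp_1^+$. Write $\Omega_js=\xi_js$. Then $\sum_j\xi_j=\sum_jc_j(\mu)$.

By Remark \ref{rem:factors}, we have $\xi_j\le c_j(\mu)$ for every $j$. Here we take $q=1$ and $\sigma=\mu$ for $j=1$, and $q=0$ otherwise. So equality holds for every $j$. Since $\mu\in Q_c$, the number $c_2(\mu)$ is the eigenvalue on $V_\tau$ of the Casimir element of $K\cap G_2$. It follows that $\sum_iZ_i^2s=0$, where the $Z_i$ form a real orthonormal basis of $\fp_2^+\oplus\fp_2^-$. Integration by parts gives $Z_is=0$ for all $i$.

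Thus $s$ is invariant under the normal subgroup $G_2$. As $\Gamma G_2$ is dense, $s$ is constant, and so $V_\tau$ is trivial. This contradicts $(\tau,\rho_{nc})>0$.
\end{proof}

\subsection{Complex balls}

\begin{prop}\label{prop:ball}
If $\D=\B^n$ and $\mu_2\ge0$, then $H^1(X,\V_\mu)=0$.
\end{prop}

\begin{proof}
Suppose otherwise, and take $\tau=\mu+\beta_i$ as in Corollary \ref{cor:dirac}. Let $b$ be the largest index with $\mu_b\ge0$. Since $\mu_n<0$, we have $2\le b\le n-1$. Put $a=b$ if $i\ne b$, and $a=b-1$ if $i=b$. Then $a\ne i$ and $\mu_a>\mu_{a+1}$. In the second case, this inequality holds because $\tau$ is dominant. Thus
\[
\sigma=\mu-\beta_a=\tau-\beta_i-\beta_a
\]
is dominant, and $V_\sigma$ occurs in $V_\tau\otimes\bigwedge^2\fp^-$. But $\mu_a\ge0$ and $a<n$, so $c(\sigma)<c(\mu)$ by \eqref{eq:drop}. This contradicts the choice of $\tau$.
\end{proof}

\section{A uniform stability estimate}\label{sec:stability}

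In Sections \ref{sec:stability}--\ref{sec:covers}, we assume that $G=\SU(n,1)$ with $n\ge2$.

\subsection{A spectral gap}

\begin{lem}\label{lem:gap}
Let $V$ be irreducible. Every section $u$ of $\End_0\V$ of Sobolev class $L^2_1$ satisfies $\|\bar\partial u\|^2\ge2\|u\|^2$.
\end{lem}

\begin{proof}
By \eqref{eq:end} and the spectral theorem, it suffices to prove the following: if $0\ne\tau\in Q_c$ is dominant, then every eigenvalue $\epsilon$ of $\square$ on sections of $\V_\tau$ is at least $2$. Let $a$ be the largest index with $\tau_a=\tau_1$. Then $\tau_a\ge1$ and $a\le n-1$, and $\tau-\beta_a$ is dominant. An eigensection has Casimir eigenvalue $c(\tau)-2\epsilon$. Lemma \ref{lem:dirac} and \eqref{eq:drop} now give $\epsilon\ge\tau_a+n-a\ge2$.
\end{proof}

\subsection{Degrees of subsheaves}
For a Hermitian holomorphic bundle with curvature $R$, we normalize the degree as $\int_X\tr(\sqrt{-1}\Lambda R)\,d\vol$. The K\"ahler class is a positive multiple of $c_1(K_X)$, so this degree is a fixed positive multiple of $c_1\cdot K_X^{n-1}$.

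On sections of $\V_\mu$ we have $\nabla^*\nabla=(\mu,\mu+2\rho_c)-\Omega$. The K\"ahler identity $2\square=\nabla^*\nabla-\sqrt{-1}\Lambda R$ and Theorem \ref{thm:OO} give
\begin{equation}\label{eq:HE}
\sqrt{-1}\Lambda R=-(\mu,2\rho_{nc})\cdot\mathrm{id}\quad\text{on }\V_\mu.
\end{equation}
In particular, $\sqrt{-1}\Lambda R=0$ on $\W$. The bundle $K_X$ has weight $-2\rho_{nc}=ne_0-\sum_{i=1}^ne_i$, so
\begin{equation}\label{eq:degK}
\deg K_X=n(n+1)\vol(X).
\end{equation}

We use the Chern--Weil formula for subsheaves \cite[\S4]{UY}, \cite[Lemma 3.2]{Sim}. It states that if $\mathcal S$ is a saturated subsheaf of a Hermitian holomorphic bundle on a compact K\"ahler manifold, then the orthogonal projection $p$ onto $\mathcal S$ is of class $L^2_1$, and
\[
\deg\mathcal S=\int_X\tr(p\sqrt{-1}\Lambda R)\,d\vol-\|\bar\partial p\|^2.
\]

\begin{prop}\label{prop:nosection}
Let $Y$ be an effective divisor with $n(n+1)\,Y\cdot K_X^{n-1}\le K_X^n$. Then $H^0(X,\W(Y))=0$.
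\end{prop}

\begin{proof}
A nonzero section gives an injection $\OO_X(-Y)\to\W$. Let $\mathcal S$ be the saturation of its image, and let $p$ be the projection onto $\mathcal S$. By \eqref{eq:degK} and the hypothesis,
\[
\deg\mathcal S\ge\deg\OO_X(-Y)\ge-\vol(X).
\]
The rank $r$ of $\W$ is at least $3$. The section $u=p-r^{-1}\mathrm{id}$ of $\End_0\W$ has pointwise squared norm $1-1/r$. The Chern--Weil formula and Lemma \ref{lem:gap} give
\[
\deg\mathcal S=-\|\bar\partial u\|^2\le-2\Bigl(1-\frac1r\Bigr)\vol(X)\le-\frac43\vol(X),
\]
a contradiction.
\end{proof}

\begin{rem}
For $n=2$, the same computation applied to $T_X^*$ gives $M\cdot K_X\le c_2(X)$ for every invertible subsheaf $M\subset T_X^*$. This agrees with the bound used by Miyaoka \cite{Miy}.
\end{rem}

\section{Construction of the deformations}\label{sec:construction}

\subsection{An invariant tensor with a pole}

\begin{lem}\label{lem:tensor}
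Let $Y\subset X$ be an untwisted geodesic divisor. On some neighborhood of $Y$ there is a meromorphic section $s$ of $\W$, holomorphic off $Y$, with a pole of order exactly one along $Y$. At each point off $Y$, it is the tensor product of the $n$-th power of a tangent vector and an $n$-form.
\end{lem}

\begin{proof}
Choose coordinates in which $h=|x_1|^2+\dots+|x_n|^2-|x_0|^2$ and $v$ lies on the $x_n$-axis. Put $z_i=x_i/x_0$ and $w=z_n$, so that $\B_v=\{w=0\}$. The stabilizer of $v$ in $G$ is $\SU(n-1,1)$. An element $g$ of this group acts by
\[
(z',w)\longmapsto\Bigl(gz',\frac{w}{j(g,z')}\Bigr),\qquad z'=(z_1,\dots,z_{n-1}),
\]
where $j(g,z')$ is the denominator of the fractional linear transformation $g$. Since $\det g=1$, the Jacobian determinant of this map is $j(g,z')^{-(n+1)}$. Hence the form $w^{-(n+1)}dz_1\wedge\dots\wedge dz_n$ is invariant. The vector field $w\partial_w$ is invariant as well, because $g$ commutes with the rotations of $w$. Therefore
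\[
s=(w\partial_w)^n\otimes\frac{dz_1\wedge\dots\wedge dz_n}{w^{n+1}}=\frac1w\,(\partial_w)^n\otimes dz_1\wedge\dots\wedge dz_n
\]
is invariant under $\Gamma_v$. Here the powers are taken in the symmetric algebra of the tangent bundle.

The quotient $\Gamma_v\backslash\B_v$ is compact and $Y$ is untwisted. So the translates $\gamma\B_v$ with $\gamma\notin\Gamma_v$ stay at a fixed positive distance from $\B_v$. A thin tube around $Y$ is thus the quotient by $\Gamma_v$ of a tube around $\B_v$, and $s$ descends to it.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bending}}
By Lemma \ref{lem:pieri} (2), there is a $K$-embedding $W\to\End_0V$. It induces a holomorphic embedding $\iota\colon\W\to\End_0\V$ onto a direct summand.

The group $K$ is transitive on the lines of $\fp^+$. So every nonzero element of $W$ given by an $n$-th power is $K$-conjugate to a highest weight vector. The image in $\End V$ of a highest weight vector has nonzero weight, and is therefore nilpotent.

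Choose disjoint neighborhoods $U_i$ of $Y_i$ and sections $s_i$ as in Lemma \ref{lem:tensor}. Put $Y=\sum_iY_i$ and $U=\bigcup_iU_i$. We have just seen that $\iota(s_i)$ is nilpotent at each point of $U_i\smallsetminus Y_i$. For $t\in\C^k$, define an automorphism $g_t$ of $\V$ over $U\smallsetminus Y$ by
\[
g_t=\exp\bigl(t_i\,\iota(s_i)\bigr)\quad\text{on }U_i\smallsetminus Y_i.
\]
It is holomorphic, polynomial in $t$, and of determinant one. Glue $\V|_{X\smallsetminus Y}$ to $\V|_U$ by $g_t$. The cover has only two members, so there is no cocycle condition. We obtain a holomorphic family $(\V_t)_{t\in\C^k}$ with constant determinant and $\V_0=\V$.

The Kodaira--Spencer class of $\partial/\partial t_i$ at $t=0$ is represented by the \v Cech cocycle $\iota(s_i)$. Up to sign, it equals $\iota(\delta\bar s_i)$. Here $\bar s_i\in H^0(Y,\W(Y)|_Y)$ is the polar part of $s_i$, and $\delta$ is the connecting map in the exact sequence
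\[
H^0(X,\W(Y))\longrightarrow H^0(Y,\W(Y)|_Y)\xrightarrow{\ \delta\ }H^1(X,\W).
\]
The $\bar s_i$ are nonzero and have disjoint supports, so they are linearly independent. The map $\delta$ is injective by \eqref{eq:small} and Proposition \ref{prop:nosection}. The map $\iota$ is injective on cohomology because it is split. Hence the Kodaira--Spencer map is injective, and the classifying map $(\C^k,0)\to\Def_0(\V)$ is an embedding of germs.

Finally, $\V$ is simple by Lemma \ref{lem:gap} and Hermitian--Einstein by \eqref{eq:HE}. It is therefore stable \cite[Chapter V, \S8]{Kob}, and so are the $\V_t$ for small $t$. The Kuranishi space of a simple bundle is a local model for the moduli space of simple bundles \cite[Chapter VII, \S3]{Kob}. Thus the $\V_t$ are pairwise non-isomorphic for small $t$. \qed

\begin{rem}
Let $n=2$ and $\V=T_X$. After rescaling $t$, the bundle $\V_t$ is the subsheaf of $T_X(Y)$ that agrees with $T_X$ off $Y$ and is generated near $Y_i$ by
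\[
\partial_w\quad\text{and}\quad\partial_{z_1}+\frac{t_i}{w}\,\partial_w.
\]
\end{rem}

\section{Geodesic divisors in congruence covers}\label{sec:covers}

Let $\Gamma$ and $v$ be as in \eqref{star}. We take $h$ to be linear in the first variable and put $d=h(v,v)$. We separate hypersurfaces by congruence conditions on inner products, as Millson did in the real hyperbolic case \cite{Mil}. Define
\[
\Sigma=\{h(u,u')\mid u,u'\in\Gamma v,\ \B_u\cap\B_{u'}\ne\emptyset\}\subset\OO_E.
\]
This set contains $d$ and is stable under complex conjugation.

\begin{lem}\label{lem:sigma}
The set $\Sigma$ is finite. If $u,u'\in\Gamma v$ and $\B_u\cap\B_{u'}\neq\emptyset$, then $|h(u,u')|\le d$, and $h(u,u')=d$ only if $u=u'$.
\end{lem}

\begin{proof}
Choose compact sets $A\subset\B^n$ and $A'\subset\B_v$ with $\Gamma A=\B^n$ and $\Gamma_vA'=\B_v$. If $u\in\Gamma v$ and $\B_u$ meets $A$, then $u=\gamma v$ for some $\gamma$ with $\gamma A'\cap A\ne\emptyset$. There are finitely many such $\gamma$. Every pair in the definition of $\Sigma$ can be translated so that $\B_u\cap\B_{u'}$ meets $A$. Hence $\Sigma$ is finite.

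If $\B_u$ meets $\B_{u'}$, then $u$ and $u'$ lie in the orthogonal complement of a negative vector. This complement is positive definite, so the other claims follow from the Cauchy--Schwarz inequality.
\end{proof}

Let $m(\fn)$ be the number of $\Gamma(\fn)$-orbits in $\Gamma v$, and put
\[
\kappa=\frac1{K_X^n}\int_{\Gamma_v\backslash\B_v}c_1(K_X)^{n-1}.
\]

\begin{prop}\label{prop:cover}
Let $v_1,\dots,v_k\in\Gamma v$, and let $\fn$ be a nonzero ideal such that
\begin{enumerate}
\item[(a)] $\sigma\not\equiv d\bmod\fn$ for all $\sigma\in\Sigma\smallsetminus\{d\}$;
\item[(b)] $h(v_i,v_j)\not\equiv\sigma\bmod\fn$ for all $i\ne j$ and all $\sigma\in\Sigma$.
\end{enumerate}
Then the images $Y_i$ of the $\B_{v_i}$ in $X(\fn)$ are disjoint untwisted geodesic divisors. In particular, $m(\fn)\ge k$. They satisfy \eqref{eq:small} on $X(\fn)$ if $m(\fn)\ge n(n+1)\kappa k$.
\end{prop}

\begin{proof}
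Suppose that $\gamma\in\Gamma(\fn)$ and that $\gamma\B_{v_i}$ meets $\B_{v_j}$. Then $h(\gamma v_i,v_j)$ lies in $\Sigma$ and is congruent to $h(v_i,v_j)$ modulo $\fn$. Condition (b) gives $i=j$, and (a) then gives $h(\gamma v_i,v_i)=d$. By Lemma \ref{lem:sigma}, $\gamma v_i=v_i$. This proves the first assertion.

Let $H=\Gamma/\Gamma(\fn)$, and let $H_v$ be the image of $\Gamma_v$ in $H$. Then $m(\fn)=[H:H_v]$. The cover $X(\fn)\to X$ has degree $\#H$, and each $Y_i$ covers $\Gamma_v\backslash\B_v$ with degree $\#H_v$. Hence
\[
Y_i\cdot K_{X(\fn)}^{n-1}=\frac{\kappa}{m(\fn)}\,K_{X(\fn)}^n,
\]
which gives the last assertion.
\end{proof}

\begin{lem}\label{lem:sequence}
There are $v_1,v_2,\ldots\in\Gamma v$ with $h(v_i,v_j)\notin\Sigma$ for all $i\ne j$.
\end{lem}

\begin{proof}
Since $\Gamma$ is cocompact, the pairs of fixed points of its loxodromic elements are dense in $\partial\B^n\times\partial\B^n$. Choose a loxodromic $g\in\Gamma$ whose two isotropic eigenlines are not orthogonal to $v$. Write $v=u_++u_-+u_0$, where $u_+$ and $u_-$ lie in the expanding and contracting eigenlines and $u_0$ is orthogonal to both. Then $h(u_+,u_-)\ne0$. If $gu_+=\ell u_+$ with $|\ell|>1$, then
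\[
h(g^mv,v)=\ell^mh(u_+,u_-)+O(1)\qquad(m\to+\infty).
\]
Choose $m_0\ge1$ such that $|h(g^mv,v)|>d$ for all $m\ge m_0$, and put $v_i=g^{im_0}v$. Now apply Lemma \ref{lem:sigma}.
\end{proof}

\section{Completion of the proof of the main results}\label{sec:completion}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
(1) Fix $k$, and choose an integer $N\ge\max\{k,n(n+1)\kappa k\}$. Take $v_1,\dots,v_N$ from Lemma \ref{lem:sequence}. For these vectors, conditions (a) and (b) of Proposition \ref{prop:cover} ask that $\fn$ contain none of finitely many nonzero elements of $\OO_E$. They hold for all but finitely many $\fn$, and then $m(\fn)\ge N$. By Proposition \ref{prop:cover} again, $Y_1,\dots,Y_k$ satisfy the hypotheses of Theorem \ref{thm:bending}. Hence $\dim\Def_0(\V(\fn))\ge k$.

(2) Let $\fn=\fq\OO_E$ and $q=\#\OO_F/\fq$. After discarding finitely many $\fq$, we may assume that (a) holds, that $d\notin\fn$, and that $h$ is nondegenerate modulo $\fn$. By strong approximation, we may also assume that $\Gamma$ surjects onto $\SU_{n+1}(\F_q)$. By Witt's theorem, $\Gamma v$ then reduces onto
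\[
S=\{u\in\F_{q^2}^{n+1}\mid h(u,u)=d\}.
\]
In a nondegenerate Hermitian space of dimension $l\ge2$ over $\F_{q^2}$, the number of vectors of any given norm lies between $\frac12q^{2l-1}$ and $2q^{2l-1}$. Thus
\[
m(\fn)\ge\#S\ge\tfrac12q^{2n+1}.
\]
Fix $u\in S$ and $\sigma\in\Sigma$. A vector $u'\in S$ with $h(u',u)\equiv\sigma$ is determined by its component in $u^\perp$, and the norm of this component is prescribed. So there are at most $2q^{2n-1}$ such $u'$. Choosing vectors of $S$ one at a time, we find
\[
k=\Bigl\lceil\frac{q^2}{4\,\#\Sigma}\Bigr\rceil
\]
of them whose mutual inner products avoid the reduction of $\Sigma$. Their lifts to $\Gamma v$ satisfy (b). For large $q$ we have $m(\fn)\ge n(n+1)\kappa k$. Proposition \ref{prop:cover} and Theorem \ref{thm:bending} now give the claim with $\varepsilon=1/(4\,\#\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
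If $\dim V=1$, which is automatic for $\D=\B^1$, then $\End_0\V=0$. In general, by \eqref{eq:end}, $\End_0\V$ is a direct sum of bundles $\V_\mu$ with $0\ne\mu\in Q_c$. If $\D$ is not a ball, it is either irreducible of rank at least two or reducible. Then $H^1(X,\V_\mu)=0$ by Proposition \ref{prop:higher} or \ref{prop:product}. If $\D=\B^n$ with $n\ge2$ and $V$ is not regular, the same vanishing follows from Lemma \ref{lem:pieri} (1) and Proposition \ref{prop:ball}. This proves (1).

For (2), apply Theorem \ref{thm:tower} (1) to any torsion-free lattice of simplest type.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tangent}]
For $n=2$, the representation $\fp^+$ is regular. The proof of Theorem \ref{thm:tower} (1) shows that Theorem \ref{thm:bending} applies to $X'=X(\fn)$ with $k$ divisors, for all but finitely many $\fn$. This gives the family of bundles.

Let $P=\PP(T_{X'})$. We have $H^1(P,T_{P/X'})=H^1(X',\End_0T_{X'})$. This space injects into $H^1(P,T_P)$, because $H^0(X',T_{X'})=0$. Hence the family $\PP(\V_t)$ has injective Kodaira--Spencer map.
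\end{proof}

\end{document}
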